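\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{proposition}{Proposition}
}

\begin{document}
\begin{center}
{\LARGE\bf Potential Systems and Scalar Evolution Equations\\[0.5ex] with Finitely Many Higher Symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that one higher symmetry implies infinitely many symmetries for all analytic scalar (1+1)-dimensional evolution equations of order $n\ge2$ if and only if $n$ is even. Explicit dependence of symmetries on time is allowed. For every odd $n\ge3$ we construct an autonomous equation whose whole algebra of generalized symmetries is $\mathfrak{sl}_2$, with a basis of orders $n-2$, $n$ and $n+2$. For even $n$ we show that a single symmetry of order greater than $n$ forces the iteration of potential systems to reach a linear equation, from which infinitely many symmetries descend. We also present a rational autonomous third-order equation which has local conservation laws of arbitrarily high order and admits only point symmetries.
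\end{abstract}

\section{Introduction}

A conservation law of an equation in two independent variables defines a potential, and the extended system may have new conservation laws. G.~Bluman and P.~Doran-Wu~\cite{BD} turned this observation into an iteration procedure. R.O.~Popovych and N.M.~Ivanova~\cite{PI} allowed several potentials at each step and completed the procedure for diffusion--convection equations. In their classification the number of conservation laws is infinite precisely for the linear and linearizable equations. They proposed to treat wider classes and to study generalized symmetries of potential systems. We show that potential systems answer two basic questions on tests of integrability for the general scalar evolution equation
\begin{equation}\label{eq}
u_t=F(t,x,u,u_1,\dots,u_n),\qquad u_k=\p^ku/\p x^k,\quad n\ge2,\quad F_{u_n}\ne0.
\end{equation}

The first question is whether one higher symmetry implies infinitely many. A.S.~Fokas observed in 1980 that this holds in all known cases~\cite{F80}, and the search for one higher symmetry became a standard test of integrability~\cite{Olver,MNW09}. Later he stated a conjecture for time-independent symmetries~\cite{F87}. For systems the implication fails. I.M.~Bakirov~\cite{Bak} proposed a two-component example, F.~Beukers, J.A.~Sanders and J.P.~Wang~\cite{BSW} proved that it has only one higher symmetry, and further examples were found in~\cite{KS}. Positive results for two-component polynomial systems of odd order were recently obtained in~\cite{MNW26}.

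For scalar equations the evidence has been positive. J.A.~Sanders and J.P.~Wang~\cite{SW98,SW00} proved the implication for homogeneous semilinear equations with nonnegative weight of~$u$, and it agrees with the classifications in low orders~\cite{Sv2,SvN,HS}. As far as we know, neither a scalar counterexample nor a proof for the whole class~\eqref{eq} of any order $n>2$ has been published.

The second question is whether infinitely many local conservation laws imply higher symmetries. They imply a formal symmetry, and the criterion based on conservation laws is regarded as the more stringent one~\cite{HS,AS}. S.I.~Svinolupov and V.V.~Sokolov~\cite{SS90} found a second-order equation that passes the formal symmetry test with weakly nonlocal symmetries. Equations of even order, however, have no conservation laws of high order.

We call a symmetry of~\eqref{eq} higher if its order exceeds~$n$. Our results are the following.
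\begin{itemize}\itemsep=0ex
\item
For each odd $n\ge3$ there is an autonomous equation of order~$n$ with exactly three independent generalized symmetries, one of which is higher. If $F$ may depend on~$t$, the orders of all three symmetries can be made arbitrarily large (Theorem~\ref{ThOdd}).
\item
Every equation of even order with a higher symmetry has symmetries of arbitrarily high order (Theorem~\ref{ThEven}). Neither polynomiality nor homogeneity is assumed.
\item
The equation $u_t=-9u_2^2/u_3^2+6x(u-xu_1)+x^2$ has time-independent conservation laws of arbitrarily high order, but all its generalized symmetries are point ones (Theorem~\ref{ThCL}).
\end{itemize}
The higher symmetries in Theorem~\ref{ThOdd} depend on~$t$; in the autonomous examples they do so through a factor~$e^{-t}$. Thus the question is settled in every order for the full algebra of generalized symmetries. Its restriction to time-independent symmetries~\cite{F87} is not decided here for odd~$n$.

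The examples rest on two facts. A symmetry lifts to a potential system only if it preserves the space of conservation laws that define the potentials, and a two-dimensional space of this kind can have a very small stabilizer. On the other hand, a system with two potentials can still be equivalent to a single evolution equation with a new space variable. This is an instance of Engel's normal form~\cite{EDS}, although we give the transformations explicitly. The prototype with one potential is the Ibragimov--Shabat equation~\cite{IS}, whose symmetry algebra is infinite-dimensional~\cite{SeSa}. We also use factorization of evolution equations~\cite{SS92}, the string equation~\cite{Douglas} and, in even orders, the divisibility argument of the symbolic method~\cite{SW98}.

Section~\ref{SecBasic} contains notation and general lemmas. In Section~\ref{SecScalar} we reduce certain potential systems of linear equations to scalar equations, and in Section~\ref{SecOdd} we find all their symmetries. Even orders are treated in Section~\ref{SecEven}, and the question on conservation laws in Section~\ref{SecCL}.

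\section{Basic definitions and statements}\label{SecBasic}

All functions are analytic, and all considerations are local near generic points. Constants are complex, but the examples are real. A \emph{differential function} depends on $t$, $x$ and finitely many~$u_k$. We write $D$ for the total derivative with respect to~$x$ and put
\[
f_*=\sum f_{u_k}D^k,\qquad X_K=\sum D^k(K)\p_{u_k},\qquad D_t=\p_t+X_F.
\]
Vector fields act on operators coefficientwise. The formal adjoint of~$R$ is~$R^\dagger$. For a pseudodifferential series~$R$, the symbols $R_+$ and $\res R$ denote its differential part and its coefficient of~$D^{-1}$. The residue of a commutator belongs to $\im D$~\cite{Olver}.

\begin{definition}
A differential function~$K$ is a \emph{symmetry} of an equation~$\mathcal E$ of the form~\eqref{eq} if $D_tK=F_*K$, i.e.\ $[D_t,X_K]=0$. It is \emph{higher} if $\ord K>n$. The Lie algebra of all symmetries is denoted by $\Sym(\mathcal E)$.
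\end{definition}

Characteristics of point and contact symmetries have order at most~$n$, so they are never higher. Linearization of the definition gives
\begin{equation}\label{linsym}
D_t(K_*)-[F_*,K_*]=X_K(F_*).
\end{equation}
A differential function~$\rho$ is a \emph{conserved density} if $D_t\rho\in\im D$. The conserved densities modulo $\im D$ form the space $\CL(\mathcal E)$ of conservation laws. A conservation law is determined by its \emph{characteristic} $\gamma=\delta\rho/\delta u$, which satisfies $D_t\gamma+F_*^\dagger\gamma=0$.

Let $\mathcal A$ be the algebra of functions of $t$, $x$, $u_k$ and two additional variables $y$, $z$. Suppose that $D$ and $D_t$ are extended to commuting vector fields on~$\mathcal A$ so that $Dy=\rho^1$ and $Dz=\rho^2$ are differential functions. For $f\in\mathcal A$ put
\[
f_*=\sum f_{u_k}D^k+f_yD^{-1}\circ\rho^1_*+f_zD^{-1}\circ\rho^2_*.
\]
Then
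\begin{equation}\label{star}
(Df)_*=D\circ f_*,\qquad (D_tf)_*=D_t(f_*)+f_*\circ F_*.
\end{equation}
By the chain rule, it suffices to check these identities on coordinates. The second one for $y$ and $z$ follows after composing both sides with~$D$ on the left. With $\gamma^s=\delta\rho^s/\delta u$, the negative part of~$f_*$ is
\begin{equation}\label{neg}
f_*-(f_*)_+=\sum_{j\ge0}(-1)^j\bigl(f_yD^j(\gamma^1)+f_zD^j(\gamma^2)\bigr)D^{-j-1}.
\end{equation}

\begin{lemma}\label{LemPot}
Let $\gamma^1D\gamma^2-\gamma^2D\gamma^1\ne0$ and $f\in\mathcal A$.
\begin{enumerate}[\rm(a)]\itemsep=0ex
\item If $Df=0$, then $f$ depends only on~$t$.
\item If $Df$ is a differential function, then $\delta(Df)/\delta u=c_1(t)\gamma^1+c_2(t)\gamma^2$.
\item If $Df$ depends only on $t$ and~$x$, then so does~$f$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Df=0$, then $f_*=0$. The terms of~\eqref{neg} with $j=0,1$ give $f_y=f_z=0$, and (a) follows. The fields $\p_y$ and $\p_z$ commute with~$D$. Hence in case~(b) we have $f_y=c_1(t)$ and $f_z=c_2(t)$, so that $f-c_1y-c_2z$ is a differential function. This proves~(b). In case~(c) it follows that $c_1=c_2=0$. Then $f$ is a differential function with $f_*=0$.
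\end{proof}

The next lemma describes a change of the space variable. We apply it to~$\mathcal A$ or to a subalgebra that contains $t$, $x$ and is preserved by $D$ and~$D_t$.

\begin{lemma}\label{LemChange}
Let $\lambda$, $w$ belong to such an algebra, $D\lambda\ne0$, $\bar D=(D\lambda)^{-1}D$ and $w_k=\bar D^kw$. Suppose that $t,\lambda,w,w_1,w_2,\dots$ are coordinates for this algebra. Then $\bar D$ and $\bar D_t=D_t-(D_t\lambda)\bar D$ are the total derivatives for the scalar equation
\[
w_t=\bar F,\qquad \bar F=D_tw-w_1D_t\lambda,
\]
with the space variable~$\lambda$. The map $Y\mapsto Y(w)-w_1Y(\lambda)$ is an isomorphism from the Lie algebra of vector fields that annihilate $t$, $x$ and commute with $D$, $D_t$ onto the symmetry algebra of this equation.
\end{lemma}

\begin{proof}
The commutator $[\bar D_t,\bar D]$ is a multiple of~$D$ that annihilates~$\lambda$, so it vanishes. This gives the first claim. Consider the vector fields normalizing the distribution spanned by $D$ and~$D_t$, modulo this distribution. Each class has one representative annihilating $t$, $x$ and one annihilating $t$, $\lambda$. For these representatives the normalizing condition means commutation with $D$, $D_t$ and with $\bar D$, $\bar D_t$, respectively. They are related by $Y\mapsto Y-Y(\lambda)\bar D$.
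\end{proof}

\begin{lemma}\label{LemLin}
Let $L=D^n+\cdots$, $n\ge2$, have coefficients depending only on $t$, $x$, and let a series $R=\sum r_jD^j$ satisfy $D_t(R)=[L,R]$. If all $r_i$ with $i>j$ depend only on $t$, $x$, then so does~$Dr_j$.
\end{lemma}

\begin{proof}
The coefficient of $D^{j+n-1}$ expresses $nDr_j$ through the coefficients of~$L$, the $r_i$ with $i>j$, and their derivatives.
\end{proof}

In particular, by~\eqref{linsym} every symmetry of $u_t=Lu$ has the form $Ru+f$, where $f$ and the coefficients of~$R$ depend only on $t$, $x$, and $R_t=[L,R]$, $f_t=Lf$.

\section{Scalar form of potential systems of linear equations}\label{SecScalar}

We start from differential operators $B=D^2+q$, $L=D^n+\cdots$ and~$G$ with coefficients depending on $t$, $x$. Here $n\ge3$ and $m=\ord G$ are odd. We require that, for a constant~$\kappa$ and $P=e^{-\kappa t}B$,
\begin{equation}\label{data}
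L^\dagger=-L,\qquad G^\dagger=-G,\qquad P_t=[L,P],\qquad G_t=[L,G],\qquad [P,G]=1.
\end{equation}
The last relation is the string equation~\cite{Douglas}. The following constructions of its solutions are standard.

\begin{lemma}\label{LemData}
Operators satisfying~\eqref{data} exist in each of the cases

{\rm(i)} $m=n-2$, with $B$ and $L$ independent of~$t$;\qquad {\rm(ii)} $m\ge n$.
\end{lemma}

\begin{proof}
For odd~$j$ the operator $A_j=(B^{j/2})_+$ is skew-adjoint, and $T_j=[A_j,B]=2^{1-j}q_j+\cdots$ is a differential polynomial in~$q$. The Korteweg--de Vries flows~$T_j$ commute, and $X_{T_n}(A_j)-X_{T_j}(A_n)=[A_n,A_j]$~\cite{Dickey}. A constant shift of~$q$ gives $X_1(A_n)=\frac n2A_{n-2}$ and $X_1(T_n)=\frac n2T_{n-2}$.

(i) Let $q(x)$ solve the ordinary differential equation $T_m=-1$, so that $[B,A_m]=1$. Put $L=\frac12(BA_m+A_mB)$. Then $[L,B]=-B$ and $[L,A_m]=A_m$. Hence \eqref{data} holds with $\kappa=1$ and $G=e^tA_m$.

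(ii) The function $Z=T_m+\frac n2tT_{n-2}+1$ is a symmetry of $q_t=T_n$, and the equation $Z=0$ can be solved for~$q_m$. By the Frobenius theorem, the equations $q_t=T_n$ and $Z=0$ have a common analytic solution. For this solution put $\kappa=0$, $L=A_n$ and $G=A_m+\frac n2tA_{n-2}$. Then $[B,G]=1$ and $G_t-[L,G]=X_Z(A_n)=0$.
\end{proof}

By~\eqref{data}, $u^2$ and $uPu$ are conserved densities of the equation $u_t=Lu$. We denote their potentials by $y$ and $e^{-\kappa t}z$. The potential system is
\begin{equation}\label{potsys}
u_t=Lu,\qquad y_x=u^2,\quad y_t=\sigma^1,\qquad z_x=uBu,\quad z_t=\kappa z+\sigma^2,
\end{equation}
where $\sigma^1$ and $\sigma^2$ are quadratic forms in the~$u_k$. Lemma~\ref{LemPot} applies with $\gamma^1=2u$ and $\gamma^2=2Bu$. The scaling field
\[
S=2y\p_y+2z\p_z+\sum u_k\p_{u_k}
\]
commutes with $D$ and~$D_t$. Let $\mathcal A_0$ be its kernel in~$\mathcal A$.

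As the new space variable we take the Rayleigh quotient $\lambda=z/y$. Let $\varphi_0(t,x,\lambda)$ and $\chi(t,x,\lambda)$ be solutions of $B\varphi=\lambda\varphi$ with $W(\varphi_0,\chi)=1$, where $W(f,g)=fg_x-f_xg$. Define $c,w\in\mathcal A$ by
\begin{equation}\label{defw}
u=c\varphi,\qquad u_1=c\varphi_x,\qquad\mbox{where}\quad \varphi=\varphi_0+w\chi.
\end{equation}
Subscripts of functions of $(t,x,\lambda,w)$ denote partial derivatives. Put
\[
E=Bu-\lambda u,\qquad \eta=y/c^2,\qquad N=W(\varphi,\varphi_\lambda).
\]
Then $D\lambda=uE/y$. We work in a domain where $u$, $y$, $c$ and $E$ do not vanish.

\begin{proposition}\label{PropCoord}
The functions $t,\lambda,w,w_1,w_2,\dots$ are coordinates for~$\mathcal A_0$. For $k\ge3$ the function~$w_k$ has order exactly $k-1$ in~$u$.
\end{proposition}

\begin{proof}
Total differentiation of~\eqref{defw} gives
\[
0=\varphi\,Dc+c(\varphi_\lambda D\lambda+\chi Dw),\qquad
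E=\varphi_xDc+c(\varphi_{x\lambda}D\lambda+\chi_xDw).
\]
From $B\varphi=\lambda\varphi$ and $W(\varphi,\chi)=1$ we obtain
\[
N_x=\varphi^2,\qquad N_w=2W(\chi,\varphi_\lambda),\qquad \varphi_\lambda=N\chi-\tfrac12N_w\varphi.
\]
Solving the above linear system for $Dw$ and $Dc$ and using $\varphi E/c=\eta D\lambda$, we find
\[
w_1=\eta-N,\qquad Dc/c=\bigl(\tfrac12N_w-\eta\chi/\varphi\bigr)D\lambda.
\]
Since $D\eta=\varphi^2-2\eta\,Dc/c$ and $DN=\varphi^2+(N_\lambda+w_1N_w)D\lambda$, it follows that
\begin{equation}\label{w2}
w_2=Q(t,x,\lambda,w,w_1):=2\eta^2\chi/\varphi-(\eta+w_1)N_w-N_\lambda,\qquad \eta=w_1+N.
\end{equation}
Moreover,
\[
Q_x=2\eta^2/\varphi^2+2\varphi\bigl(N\chi-\tfrac12N_w\varphi-\varphi_\lambda\bigr)=2\eta^2/\varphi^2\ne0.
\]
The variables $(t,x,y,z,u,u_1)$ can be replaced by $(t,x,\lambda,w,\eta,c)$, and hence by $(t,\lambda,w,w_1,w_2,c)$. On these variables $S$ acts as $c\p_c$. Finally, $w_3-Q_xy/(uE)$ has order at most one in~$u$. Therefore $\p w_3/\p u_2\ne0$, and $\p w_k/\p u_{k-1}\ne0$ for all $k\ge3$ by induction.
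\end{proof}

By Lemma~\ref{LemChange}, the quotient of system~\eqref{potsys} by the scaling is a scalar evolution equation $w_t=\bar F$. We denote it by~$\bar{\mathcal E}$.

Let $V$ be the span of the operators $1$ and~$P$. Let $\mathfrak g$ be the Lie algebra of differential operators~$R$ with coefficients depending on $t$, $x$ such that
\begin{equation}\label{defg}
R_t=[L,R]\qquad\mbox{and}\qquad R^\dagger T+TR\in V\quad\mbox{for all}\quad T\in V.
\end{equation}

\begin{proposition}\label{PropLift}
Each $R\in\mathfrak g$ defines a symmetry~$K_R$ of~$\bar{\mathcal E}$. If $\ord R\ge3$, then $\ord K_R=\ord R$. The equation~$\bar{\mathcal E}$ has order~$n$, and in case~(i) it is autonomous.
\end{proposition}

\begin{proof}
The function $X_{Ru}(uTu)$ differs from $u(R^\dagger T+TR)u$ by the total derivative of a quadratic form. Hence $X_{Ru}$ extends to a field~$Y_R$ on~$\mathcal A$ that commutes with $D$ and~$S$. By Lemma~\ref{LemPot}(a), the kernel of~$D$ contains no nonzero function~$f$ with $Sf=2f$. So the extension is unique. For the same reason $[D_t,Y_R]$, which annihilates $t$, $x$ and all~$u_k$, annihilates $y$ and~$z$. The restriction of~$Y_R$ to~$\mathcal A_0$ gives the symmetry $K_R=Y_R(w)-w_1Y_R(\lambda)$.

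Applying $Y_R$ to~\eqref{defw}, we get $W(u,Ru)=c^2(Y_R(w)+NY_R(\lambda))$. Therefore
\begin{equation}\label{KR}
K_R=-c^{-2}\Theta_R(\lambda),\qquad\mbox{where}\quad \Theta_R(\mu)=Y_R(z)-\mu Y_R(y)-W(u,Ru).
\end{equation}
For constant~$\mu$ we have
\begin{equation}\label{Theta}
D\Theta_R(\mu)=2(Ru)(Bu-\mu u).
\end{equation}
Let $R=rD^k+\cdots$ with $k\ge3$. By~\eqref{Theta}, $\Theta_R(\lambda)$ has order $k-1$ in~$u$, and its derivative with respect to~$u_{k-1}$ is $2rE\ne0$. Thus $K_R$ has order~$k$ in~$w$.

The same computation applies to~$\bar F$, with $D_t$ and $L$ in place of $Y_R$ and~$R$. The term $-W(\varphi,\varphi_t)$ is added to the first formula in~\eqref{KR}, and $q_tu^2$ is added to~\eqref{Theta}. Neither affects the order. In case~(i) we choose $\varphi_0$ and $\chi$ independent of~$t$. Then $t$ enters neither system~\eqref{potsys} nor the change of variables.
\end{proof}

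\section{Symmetries of equations of odd order}\label{SecOdd}

\begin{theorem}\label{ThOdd}
Let $n\ge3$ be odd.
\begin{enumerate}[\rm(i)]\itemsep=0ex
\item
There is an equation~\eqref{eq} of order~$n$ with $\p F/\p t=0$ whose algebra of all symmetries is isomorphic to~$\mathfrak{sl}_2$ and has a basis of orders $n-2$, $n$, $n+2$.
\item
For every odd $m\ge n$ there is an equation~\eqref{eq} of order~$n$ whose algebra of all symmetries is isomorphic to~$\mathfrak{sl}_2$ and has a basis of orders $m$, $m+2$, $m+4$.
\end{enumerate}
These algebras do not grow when the domain is shrunk.
\end{theorem}

The required equations are the equations~$\bar{\mathcal E}$ built from Lemma~\ref{LemData}. The proof consists of two lemmas, which hold in an arbitrarily small domain.

\begin{lemma}\label{LemAll}
The map $R\mapsto K_R$ sends $\mathfrak g$ onto $\Sym(\bar{\mathcal E})$, and its kernel consists of the constants.
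\end{lemma}

\begin{proof}
By Lemma~\ref{LemChange}, a symmetry of~$\bar{\mathcal E}$ is a field~$Y$ on~$\mathcal A_0$ that annihilates $t$, $x$ and commutes with $D$, $D_t$. Put $\rho=Y(u_1/u)$ and $\sigma=Y(Lu/u)$. Then $D_t\rho=D\sigma$.

\emph{Step 1: $\rho\in D\mathcal A$.} Adjoin a variable~$k$ with $Dk=\rho$ and $D_tk=\sigma$, and put $U=ku$. The fields $X_U$ and $Y$ agree on~$u_1/u$. Hence they agree on $Lu/u$, which is a differential polynomial in~$u_1/u$. This means that $u\sigma=LU-kLu$, i.e.\ $D_tU=LU$.

Identities~\eqref{star} remain valid if we set $k_*=D^{-1}\circ\rho_*$. Therefore the series
\[
R=U_*=k+uD^{-1}\circ\rho_*=\sum r_jD^j
\]
satisfies $D_t(R)=[L,R]$. Here $r_j\in\mathcal A$ for $j\ne0$, and $r_0-k\in\mathcal A$. Descending induction with Lemmas~\ref{LemLin} and~\ref{LemPot}(c) shows that the $r_j$ with $j>0$, and then $Dr_0$, depend only on $t$, $x$. Thus $\rho=Dk'$ for some $k'\in\mathcal A$. Since $D(D_tk'-\sigma)=0$, we can add a function of~$t$ to~$k'$ and obtain $D_tk'=\sigma$.

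\emph{Step 2: linearity.} Repeat the argument with $k'$ in place of~$k$. Now $U\in\mathcal A$, and all coefficients of $R=U_*$ depend only on $t$, $x$. By~\eqref{neg}, the same is true of $U_yu_j+U_zD^j(Bu)$ for all $j\ge0$. Take $j>\ord U$. The coefficients of $u_{j+2}$ and $u_j$ give in turn $U_z=0$ and $U_y=0$. Hence $R$ is a differential operator and $U=Ru+f(t,x)$. The function $\rho=D(U/u)$ is annihilated by~$S$, so $D(f/u)=0$ and $f=0$.

\emph{Step 3: $R\in\mathfrak g$.} The algebra~$\mathcal A$ is obtained from~$\mathcal A_0$ by adding the coordinate~$u$. Extend $Y$ to~$\mathcal A$ by $Y(u)=Ru=k'u$. The extension commutes with~$S$. It also commutes with $D$ and~$D_t$, because $Dk'=\rho$ and $D_tk'=\sigma$. Lemma~\ref{LemPot}(b), applied to $Y(y)$ and $Y(z)$, shows that $R^\dagger+R$ and $R^\dagger P+PR$ are combinations of $1$ and~$P$ with coefficients depending on~$t$. All four operators commute with $\p_t-L$, so the coefficients are constant. Thus $R\in\mathfrak g$, and $Y=Y_R$ by uniqueness.

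Finally, $K_R=0$ implies $D(Ru/u)=0$. Then $R$ is a function of~$t$, and it is constant by~\eqref{defg}. Conversely, $Y_1=S$ vanishes on~$\mathcal A_0$.
\end{proof}

\begin{lemma}\label{LemGl2}
The map sending $R\in\mathfrak g$ to the transformation $T\mapsto R^\dagger T+TR$ of~$V$ is a bijection onto~$\mathfrak{gl}(V)$. A basis of~$\mathfrak g$ is
\begin{equation}\label{basis}
1,\qquad G,\qquad \tfrac12(PG+GP),\qquad PGP-\tfrac12P.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{data}, the operators~\eqref{basis} commute with $\p_t-L$ and send the pair $(1,P)$ to $(2,2P)$, $(0,1)$, $(0,P)$ and $(-P,0)$, respectively. So the map is surjective.

An element of the kernel is skew-adjoint and commutes with~$P$. Fix~$t$, and suppose that $R$ is a nonzero operator with these two properties and of the least possible order~$k$. A nonzero self-adjoint operator commuting with~$P$ has even order and a constant leading coefficient, so by induction it is a polynomial in~$P$. In particular, $R^2=p(P)$ with $\deg p=k\ge1$. The operator $R'=[R,G]$ is skew-adjoint, and it commutes with~$P$ since $[P,G]=1$. Furthermore,
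\[
RR'+R'R=[p(P),G]=p'(P)
\]
has order $2k-2$. Hence $R'$ is nonzero and has order $k-2$, which is a contradiction.
\end{proof}

Both $R\mapsto Y_R$ and the map of Lemma~\ref{LemGl2} reverse commutators. Therefore $\Sym(\bar{\mathcal E})$ is the quotient of~$\mathfrak{gl}_2$ by its center. The orders of its basis elements are given by Proposition~\ref{PropLift}, except for the order of~$K_G$ when $m=1$. That order equals one by the explicit computation below, which completes the proof of Theorem~\ref{ThOdd}.

\medskip

{\noindent\bf The third-order equation.}
For $n=3$ and $m=1$ we take $B=D^2-x$, $L=D^3-xD-\frac12$ and $G=e^tD$. Let $\varphi_0$ and $\chi$ be solutions of the Airy equation $\varphi_{ss}=s\varphi$ in the variable $s=x+\lambda$, with unit Wronskian. Then $\varphi=\varphi_0(s)+w\chi(s)$ and $N=s\varphi^2-\varphi_s^2$. Relation~\eqref{w2} becomes
\[
w_2=2(w_1+N)^2\chi/\varphi-(2w_1+N)N_w-\varphi^2
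\]
and defines a function $s=s(w,w_1,w_2)$.

Put $b=B-\mu$ and $E_k=D^k(bu)$. We have $L=Db+\mu D+\frac12$, and the operator $R=BDB-\frac12B$ equals $Db^2+\frac12b+2\mu L-\mu^2D-\frac12\mu$. Integration of~\eqref{Theta} gives
\begin{gather*}
\Theta_D=u_1^2-(x+\mu)u^2+y,\qquad \Theta_L=E_0^2+\mu\Theta_D+z-\mu y,\\
\Theta_R=2E_0E_2-E_1^2-(x+\mu)E_0^2+2\mu\Theta_L-\mu^2\Theta_D-\mu(z-\mu y).
\end{gather*}
Now set $\mu=\lambda$. Then $\Theta_D=c^2w_1$ and $E_0/c=\eta/(\varphi\bar Dx)$. Thus $\bar{\mathcal E}$ is the equation
\[
w_t=\bar F=-\frac{(w_1+N)^2}{\varphi^2\,(s_{w_2}w_3+s_{w_1}w_2+s_ww_1-1)^2}-\lambda w_1.
\]
Its symmetry algebra is spanned by
\[
e^tw_1,\qquad \bar F,\qquad e^{-t}\Bigl(\frac{E_1^2+sE_0^2-2E_0E_2}{c^2}+2\lambda\bar F+\lambda^2w_1\Bigr).
\]
The first two elements are point symmetries. The third one has order five.

\section{Symmetries of equations of even order}\label{SecEven}

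Linear equations of even order have no quadratic conservation laws, so the above construction is not available for them. We show that no other construction exists.

\begin{theorem}\label{ThEven}
Let an equation~\eqref{eq} of even order~$n$ have a symmetry of order $m>n$. Then a finite chain of contact transformations and passages to potential equations leads from it to a linear equation, and the initial equation has local symmetries of arbitrarily high order.
\end{theorem}

\begin{corollary}
One higher symmetry implies infinitely many symmetries for all equations~\eqref{eq} of order~$n$ if and only if $n$ is even.
\end{corollary}

We divide the proof into lemmas. In all of them $\mathcal E$ is an equation of even order~$n$ with a symmetry~$K$ of order $m>n$. We write $F_j=F_{u_j}$. Let $l$ be the largest index for which $F_l$ is not a function of $t$, $x$ alone, with $l=-\infty$ if there is no such index.

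Let $\varphi$ and $\psi$ now be differential indeterminates, on which $D_t$ acts as~$F_*$ and $X_K$ acts as~$K_*$. Consider bilinear expressions $T=\sum T_{ij}\varphi_i\psi_j$ whose coefficients are differential functions. The \emph{degree} of~$T$ is the largest $i+j$ that occurs. Its \emph{symbol} is the sum of the terms $T_{ij}\xi_1^i\xi_2^j$ of this degree. Put
\[
H_F=\sum F_{u_iu_j}\varphi_i\psi_j,\qquad M_F=D_t-F_*,\qquad M_K=X_K-K_*,
\]
and define $H_K$ similarly. The operator~$M_F$ raises the degree by~$n$ and multiplies the symbol by $-F_ng_n$, where $g_n=(\xi_1+\xi_2)^n-\xi_1^n-\xi_2^n$. Likewise, $M_K$ multiplies the symbol by $-K_{u_m}g_m$.

\begin{lemma}\label{LemHess}
If $H_F\ne0$, then its symbol is divisible by $g_n/(\xi_1\xi_2)$, and $l\ge n-2$, $\deg H_F\le2l-n+2$. In this case the characteristic~$\gamma$ of any conservation law satisfies $\gamma_*=0$ or $\ord\gamma_*\le2(l-n+1)$.
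\end{lemma}

\begin{proof}
Differentiate $D_tK=F_*K$ twice, in the directions $\varphi$ and~$\psi$. The result is $M_FH_K=M_KH_F$. Hence $g_n$ divides $g_mh$, where $h$ is the symbol of~$H_F$.

We use the following theorem of Beukers~\cite{Beukers}, see also~\cite{SW98}: \emph{if $\theta\in\mathbb C$ and $\theta(1+\theta)(1+\theta+\theta^2)\ne0$, then $(1+\theta)^k=1+\theta^k$ for at most one integer $k>1$.} The factors $\xi_1$ and $\xi_2$ of~$g_n$ are simple. For even~$n$ the polynomial $g_n(\theta,1)$ vanishes neither at $\theta=-1$ nor at the primitive cube roots of unity. Thus $g_n/(\xi_1\xi_2)$ is coprime to~$g_m$ and divides~$h$.

The polynomial $g_n/(\xi_1\xi_2)$ has total degree $n-2$ and degree $n-2$ in each variable, while $h$ has degree at most~$l$ in each variable. So the quotient has degree at most $l-n+2$ in each variable, which gives both inequalities.

Linearization of $D_t\gamma+F_*^\dagger\gamma=0$ yields
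\begin{equation}\label{lincosym}
\mathcal M(\gamma_*)+\mathcal H_\gamma=0,
\end{equation}
where
\[
\mathcal M(C)=D_t(C)+CF_*+F_*^\dagger C,\qquad
\mathcal H_\gamma=\sum(-D)^i\circ\gamma F_{u_iu_j}D^j.
\]
Since $n$ is even, $\mathcal M$ raises the order of a nonzero operator by exactly~$n$ and multiplies its leading coefficient by~$2F_n$. As $\ord\mathcal H_\gamma\le\deg H_F$, the last claim follows.
\end{proof}

The next lemma is the usual derivation of the first canonical conservation laws~\cite{HS}. We include it because only one symmetry is available.

\begin{lemma}\label{LemCan}
There is a function $\theta(t)\ne0$ with the following properties. The density $\theta^{-1}F_n^{-1/n}$ is conserved. If $F_n=1$, then $F_{n-1}$ is conserved. If $F_n=1$ and $F_{n-1}=0$, then $\theta F_{n-2}$ is conserved.
\end{lemma}

\begin{proof}
Let $\Lambda=K_*^{1/m}$, and consider the derivation $\nabla=D_t-[F_*,\cdot\,]$. By~\eqref{linsym} we have $\ord\nabla(\Lambda^m)\le l$. Hence $\ord\nabla\Lambda\le l-m+1\le l-n$.

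The coefficient of~$D^n$ in $\nabla\Lambda$ vanishes, so $\Lambda=\theta(t)F_n^{1/n}D+\cdots$. Since $\ord\nabla(\Lambda^{-1})\le-2$, the density $\res\Lambda^{-1}=\theta^{-1}F_n^{-1/n}$ is conserved.

Let $F_n=1$ and $\Lambda=\theta(D+a_0+a_1D^{-1}+\cdots)$. Now $\ord\nabla\Lambda\le-1$. The coefficient of~$D^{n-1}$ shows that $na_0-F_{n-1}$ depends only on $t$, $x$. The equality $\res((\nabla\Lambda)\Lambda^{-1})=0$ reads $D_ta_0=\res[F_*\Lambda^{-1},\Lambda]$, so $a_0$ is conserved.

If also $F_{n-1}=0$, then $\ord\nabla\Lambda\le-2$. The coefficient of~$D^{n-2}$ shows that $na_1-F_{n-2}$ depends only on $t$, $x$, and $\res\Lambda=\theta a_1$ is conserved.
\end{proof}

\begin{lemma}\label{LemFin}
Suppose that $F_n^{-1/n}\notin\im D$, or that $F_n=1$ and $F_{n-1}\notin\im D$. Then $\CL(\mathcal E)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Treat $\gamma$ as a differential indeterminate with $D_t\gamma=-F_*^\dagger\gamma$. Removing leading terms one by one, we write
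\[
\mathcal H_\gamma=\mathcal M(C_\gamma)+N_\gamma,\qquad \ord N_\gamma<n.
\]
The coefficients of the differential operators $C_\gamma$ and $N_\gamma$ are linear in $\gamma,D\gamma,\dots$. For an actual characteristic, \eqref{lincosym} gives $\mathcal M(\gamma_*+C_\gamma)=-N_\gamma$. Comparison of orders shows that $N_\gamma=0$.

If $N_\gamma$ is not identically zero, then all characteristics satisfy one nontrivial linear equation $\sum_{j\le r}b_jD^j\gamma=0$. Any $r+1$ of them have zero Wronskian and hence are linearly dependent over functions of~$t$. Take a shortest such relation, normalize one coefficient to~$1$ and apply $D_t+F_*^\dagger$. This shows that the coefficients are constant, as in~\cite[Lemma~6]{PI}. So $\dim\CL(\mathcal E)\le r$.

Suppose that $N_\gamma$ vanishes identically. Define a bilinear expression~$\Gamma$ by $\gamma\Gamma\equiv\varphi\,C_\gamma\psi$, where $\equiv$ means equality modulo $\im D$. Then
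\[
\gamma H_F\equiv\varphi\,\mathcal M(C_\gamma)\psi\equiv D_t(\varphi\,C_\gamma\psi)\equiv D_t(\gamma\Gamma)\equiv\gamma M_F\Gamma,
\]
and so $H_F=M_F\Gamma$. Let $\alpha\psi_j$ be the term of~$\Gamma$ with the highest derivative of~$\psi$, where $\alpha\ne0$ is linear in $\varphi,\varphi_1,\dots$. The highest derivative of~$\psi$ in $M_F\Gamma$ is $\psi_{j+n-1}$, with the nonzero coefficient $j\alpha DF_n-nF_nD\alpha$. In~$H_F$ it is~$\psi_l$, with the coefficient $(F_l)_*\varphi$.

Under the first hypothesis $l=n$ and $j=1$, whence $(F_n^{-1/n})_*\varphi=D(F_n^{-1/n}\alpha)$. Under the second one $l=n-1$ and $j=0$, whence $(F_{n-1})_*\varphi=-nD\alpha$. In both cases the variational derivative of the density vanishes, contrary to the hypothesis.
\end{proof}

We now iterate potential equations and keep track of the symmetries that lead back to the initial equation~$\mathcal E_0$. All contact transformations below preserve~$t$. A symmetry~$k$ of order at most one corresponds to the contact field $X_k-k_{u_1}D$.

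\begin{definition}
Let $\mathcal E$ be obtained from~$\mathcal E_0$ by contact transformations and passages to potential equations, and let $K$ be a symmetry of~$\mathcal E$ of order~$m$. A triple $(\mathcal E,\mathfrak h,K)$ is \emph{admissible} if $\mathfrak h$ is a finite-dimensional solvable algebra of symmetries of order at most one, $[K,\mathfrak h]\subset\mathfrak h$, and the common invariants of the contact fields of~$\mathfrak h$ are exactly the differential functions of~$\mathcal E_0$.
\end{definition}

The triple $(\mathcal E_0,0,K)$ is admissible, and contact transformations preserve admissibility.

\begin{lemma}\label{LemIter}
Let $(\mathcal E,\mathfrak h,K)$ be admissible and $\dim\CL(\mathcal E)<\infty$. Then finitely many contact transformations and passages to potential equations lead to an admissible triple on whose equation all conservation laws of~$\mathcal E$ are trivial. If $F_n=1$, the only transformations needed have the form $\tilde u=\rho(t,x,u)$.
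\end{lemma}

\begin{proof}
Let $\mathcal C\ne0$ be a finite-dimensional space of conservation laws that is invariant under the solvable algebra $\mathfrak h+\mathbb CK$. Initially $\mathcal C=\CL(\mathcal E)$. By Lie's theorem, $\mathcal C$ contains a common eigenvector. Its characteristic has order at most two by Lemma~\ref{LemHess} (if $H_F=0$, then \eqref{lincosym} gives $\gamma_*=0$). So it has a density of order at most one.

By~\cite[Theorem~1]{PS} and its proof, a nontrivial conservation law with such a density is mapped to the one with density~$u$ by a contact transformation preserving~$t$. If $F_n=1$, then $l\le n-1$, the density can be taken in the form $\rho(t,x,u)$, and we simply put $\tilde u=\rho$.

The equation now reads $u_t=D\Phi$. Its potential equation $v_t=\Phi(t,x,v_1,\dots,v_n)$, where $u=v_1$, is again of the form~\eqref{eq}, with the same leading coefficient~$F_n$. Each $k\in\mathfrak h+\mathbb CK$ has the form $k=\varepsilon u+Dk'$, where $\varepsilon$ is its eigenvalue. For $\tilde k=\varepsilon v+k'$, the defect in the symmetry condition for the potential equation lies in $\ker D$. After adding a function of~$t$ to~$k'$, we obtain a symmetry. It has order~$m$ if $k=K$ and order at most one if $k\in\mathfrak h$.

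A symmetry~$\tilde k$ of the potential equation is determined by $D\tilde k$ up to a constant. Hence the constants and the lifts of~$\mathfrak h$ form a solvable algebra~$\tilde{\mathfrak h}$ normalized by~$\tilde K$. The invariants of~$\p_v$ are the differential functions of~$u$, and the lifted contact fields act on them as the original ones. So the new triple is admissible. The image of~$\mathcal C$ among the conservation laws of the potential equation is invariant. It has smaller dimension, since $u=Dv$. We conclude by induction.
\end{proof}

\begin{lemma}\label{LemLinearization}
There is an admissible triple whose equation is $u_t=Lu$, where $L=D^n+\cdots$ has coefficients depending only on $t$, $x$.
\end{lemma}

\begin{proof}
A contact transformation multiplies $F_n$ by $(D\tilde x)^n$, and passage to the potential equation preserves~$F_n$. So $F_n^{-1/n}$ transforms as a density. By Lemmas~\ref{LemCan}--\ref{LemIter} we may assume that $F_n^{-1/n}=D\zeta$. Since $\deg H_F\le n+2$, the function~$F_n$ has order at most two. Hence $\zeta=\zeta(t,x,u,u_1)$. As $D\zeta\ne0$, there is a contact transformation with $\tilde x=\zeta$. It makes $F_n=1$.

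A transformation $\tilde u=\rho(t,x,u)$ preserves the condition $F_n=1$ and replaces $F_{n-1}$ by $F_{n-1}-nD\ln\rho_u$. Passage to the potential equation now preserves~$F_{n-1}$. By the same lemmas we may assume that $F_{n-1}=D\omega$. Since now $\deg H_F\le n$, the function~$F_{n-1}$ has order at most one, so $\omega=\omega(t,x,u)$. The choice $\rho_u=e^{\omega/n}$ makes $F_{n-1}=0$.

Suppose that $H_F$ is still nonzero. By Lemma~\ref{LemHess}, $l=n-2$ and the symbol of~$H_F$ is $c\,g_n/(\xi_1\xi_2)$ for some function $c\ne0$. Therefore $F_{n-2}$ depends only on $t$, $x$, $u$, and $\p F_{n-2}/\p u=nc$. By Lemma~\ref{LemCan}, $\gamma=n\theta c$ is a characteristic. Lemma~\ref{LemHess} gives $\gamma_*=0$, and then $\mathcal H_\gamma=0$ by~\eqref{lincosym}. However, the coefficient of~$D^{n-2}$ in~$\mathcal H_\gamma$ is $-\gamma c\,g_n(-1,1)=2\gamma c\ne0$.

Thus $H_F=0$, and the equation is linear. Subtraction of a particular solution makes it homogeneous.
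\end{proof}

\begin{lemma}\label{LemNormalizer}
For the triple of Lemma~\ref{LemLinearization}, after a shift of~$u$ by a solution there is an operator~$A$ of positive order such that all $A^ju$, $j\ge1$, are symmetries normalizing~$\mathfrak h$.
\end{lemma}

\begin{proof}
All symmetries have the form $Ru+f$. Up to sign, the bracket of $Ru+f$ and $R'u+f'$ is $[R,R']u+Rf'-R'f$. Let $K=R_0u+f_0$, let $\mathfrak a$ be the space of operators~$R$ occurring in elements of~$\mathfrak h$, and let $\mathfrak n$ be the space of elements of~$\mathfrak h$ with $R=0$. An operator of order zero commuting with $\p_t-L$ is a constant.

Let $A_1,A_2\in\mathfrak a$ have order one. Their leading coefficients $a_1$, $a_2$ depend only on~$t$, and $b=a_1A_2-a_2A_1$ is a function of $t$, $x$. Since $[R_0,\mathfrak a]\subset\mathfrak a$, the order of $[R_0,b]$ is at most one. As $m\ge3$, this forces $b_x=0$. Commuting $b$ with $\p_t-L$, we get $\dot a_1A_2-\dot a_2A_1=\dot b$. Hence $a_2/a_1$ is constant, and $A_2$ is a linear combination of $A_1$ and~$1$. In particular, $\mathfrak a$ is Abelian.

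Next we arrange that $\mathfrak h=\mathfrak au\oplus\mathfrak n$. If $1\in\mathfrak a$, a shift makes $u\in\mathfrak h$, and brackets with~$u$ give the splitting. If $1\notin\mathfrak a$ and $\mathfrak a\ne0$, then $\mathfrak h$ is spanned by~$\mathfrak n$ and one element $A_1u+f$ with $\ord A_1=1$. The system $A_1g=f$, $g_t=Lg$ has a solution by the Frobenius theorem, and the shift by~$g$ removes~$f$.

If $\mathfrak a$ contains an operator of order one, take it as~$A$. Otherwise put $A=R_0$. In both cases $A$ commutes with $\p_t-L$ and with~$\mathfrak a$, and $A\mathfrak n\subset\mathfrak n$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThEven}]
The first claim is Lemma~\ref{LemLinearization}. Regard the variables $x^0$, $u^0$ of~$\mathcal E_0$ as differential functions for the linear equation, and put
\[
Y_j=X_{A^ju}-\frac{X_{A^ju}(x^0)}{Dx^0}\,D.
\]
The commutator of~$Y_j$ with a contact field of~$\mathfrak h$ is a contact field of~$\mathfrak h$ plus a multiple of~$D$. This multiple vanishes, since $Y_j$ and the contact fields annihilate~$x^0$. Hence $Y_j$ preserves the invariants of~$\mathfrak h$, i.e.\ the differential functions of~$\mathcal E_0$. As in Lemma~\ref{LemChange}, it defines a symmetry $Y_j(u^0)$ of~$\mathcal E_0$.

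We have $Y_j(u^0)=\Pi(A^ju)$, where the operator~$\Pi$ does not depend on~$j$. It is a product of nonzero functions, coming from the contact transformations, and of factors~$D$, coming from the potentials. So $\Pi\ne0$, and the order of $\Pi(A^ju)$ tends to infinity with~$j$. Functions of bounded order on~$\mathcal E_0$ have bounded order in~$u$. Therefore the orders of the symmetries $Y_j(u^0)$ of~$\mathcal E_0$ are unbounded.
\end{proof}

\section{Conservation laws without higher symmetries}\label{SecCL}

\begin{theorem}\label{ThCL}
The equation
\begin{equation}\label{eqCL}
w_t=\bar F=-9\frac{w_2^2}{w_3^2}+6\lambda(w-\lambda w_1)+\lambda^2,\qquad w_k=\p^kw/\p\lambda^k,
\end{equation}
has time-independent local conservation laws of arbitrarily high order. Its algebra of all symmetries is spanned by the point symmetries $\lambda$, $1+6t\lambda$, $\bar F$ and $w-\lambda w_1+t\bar F$.
\end{theorem}

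\begin{proof}
The Korteweg--de Vries equation $u_t=F=u_3+6uu_1$ has the conserved densities $u^2$ and $xu+3tu^2$. Denote their potentials by $y$ and $z+3ty$:
\[
y_x=u^2,\quad y_t=2uu_2-u_1^2+4u^3,\qquad z_x=xu,\quad z_t=x(u_2+3u^2)-u_1-3y.
\]
Lemma~\ref{LemPot} applies with $\gamma^1=2u$ and $\gamma^2=x$.

\emph{Step 1: the scalar form.} Put $\lambda=u/x$ and $w=y-2\lambda z+\frac13\lambda^2x^3$. Then
\[
w_1=\tfrac23\lambda x^3-2z,\qquad w_2=\tfrac23x^3,\qquad w_3=\frac{3w_2}{u_1-\lambda}.
\]
So $t,\lambda,w,w_1,\dots$ are coordinates for~$\mathcal A$. For $k\ge2$ the function~$u_k$ has order $k+2$ in~$w$ and is affine in~$w_{k+2}$. Lemma~\ref{LemChange} gives
\[
\bar F=y_t-2\lambda z_t=-(u_1-\lambda)^2+\lambda^2-2u^3+6\lambda y.
\]
This is~\eqref{eqCL}, since $2u^3=3\lambda^3w_2$ and $y=w-\lambda w_1+\frac12\lambda^2w_2$.

For every~$k$ the Korteweg--de Vries equation has a conserved density $\rho_k=u_k^2+f_k(u,\dots,u_{k-1})$~\cite{Olver}. Then $\rho_k/D\lambda$ is a time-independent conserved density of~\eqref{eqCL}. For $k\ge2$ it has order $k+2$ and is quadratic in~$w_{k+2}$. Its characteristic therefore has order $2k+4$.

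\emph{Step 2: the differential part.} Let $Y$ be a field on~$\mathcal A$ that corresponds to a symmetry, and put $U=Y(u)$. Then $D_tU=F_*U$. By~\eqref{star},
\begin{equation}\label{linKdV}
D_t(U_*)-[F_*,U_*]=6D\circ U.
\end{equation}
The square root $\Lambda=D+2uD^{-1}+\cdots$ of the recursion operator $D^2+4u+2u_1D^{-1}$ satisfies $D_t(\Lambda)=[F_*,\Lambda]$. Write $U_*=\sum c_j\Lambda^j$ with $c_j\in\mathcal A$. For $c\in\mathcal A$ we have
\[
[F_*,c]=3(Dc)\Lambda^2+3(D^2c)\Lambda+D^3c-6uDc+\cdots,
\]
where the omitted terms have negative order and are linear in $Dc$ and $D^2c$. So for $i\ge2$ equation~\eqref{linKdV} gives
\begin{equation}\label{rec}
D_tc_i=3Dc_{i-2}+3D^2c_{i-1}+D^3c_i-6uDc_i+\cdots,
\end{equation}
where the omitted terms are linear in $Dc_r$ and $D^2c_r$ with $r>i$.

Suppose that $j\ge3$ and all $c_r$ with $r>j$ are constant. Equations~\eqref{rec} with $i=j+2,\dots,j-1$ give
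\[
Dc_j=Dc_{j-1}=0,\qquad 3Dc_{j-2}=\dot c_j,\qquad 3Dc_{j-3}=\dot c_{j-1}.
\]
Hence $c_j,\dots,c_{j-3}$ depend only on $t$, $x$. If $j\ge4$, the equation with $i=j-2$ gives $3Dc_{j-4}=2\dot c_ju+\p_tc_{j-2}$. By Lemma~\ref{LemPot}(b), $\dot c_j$ is then a combination of $u$ and~$x$ with coefficients depending on~$t$. So $c_j$ is constant.

By descending induction, all $c_j$ with $j\ge0$ depend only on $t$, $x$. Thus the coefficients~$U_{u_k}$ of~$(U_*)_+$ do not depend on $y$, $z$.

\emph{Step 3: the potentials do not occur in~$U$.} The field~$\p_z$ commutes with $D$ and~$D_t$. Hence $h=U_z$ satisfies $D_th=F_*h$, and by Step~2 it depends only on $t$, $x$, $y$, $z$. The coefficient of~$D$ in~\eqref{linKdV}, written for~$h$, gives
\[
D(2uh_y+xh_z)=-2h.
\]
The coefficient of~$u_1$ shows that $h_y=0$. The coefficient of~$u$ then shows that $h_{zz}=0$. Differentiation with respect to~$z$ now gives $h_z=0$, and so $h=0$. The field $\p_y-3t\p_z$ also commutes with $D$ and~$D_t$, and the same argument gives $U_y=0$.

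\emph{Step 4: the obstruction.} Now $U$ is a local symmetry of the Korteweg--de Vries equation. These symmetries are known~\cite[Chapter~4]{Boch}. They are the linear combinations of $1+6tu_1$, $2u+xu_1+3tF$ and the flows $K_j=u_j+\cdots$ of the hierarchy, $j=1,3,5,\dots$. Since $xU=DY(z)$, Lemma~\ref{LemPot}(b) requires that $\delta(xU)/\delta u$ be a combination of $u$ and~$x$ with coefficients depending on~$t$.

We have $K_j=D\gamma_j$, where $\gamma_j$ is a variational derivative. Hence
\[
\delta(xK_j)/\delta u=-\gamma_{j*}^\dagger(1)=-\p\gamma_j/\p u.
\]
This equals $-1$ for $j=1$ and $-6u$ for $j=3$. For $j\ge5$ it has order $j-3\ge2$, because $\p K_j/\p u=2jK_{j-2}$. For the two time-dependent symmetries, $\delta(xU)/\delta u$ equals $-6t$ and $-18tu$. Consequently $U$ is a combination of $F$ and $2u+xu_1+3tF$.

If $U=0$, then $Y(y)$ and $Y(z)$ depend only on~$t$, and $Y$ is a combination of $\p_z$ and $\p_y-3t\p_z$. So the symmetry algebra has dimension at most four. The four listed symmetries correspond to the invariance of~\eqref{eqCL} under the shifts of~$w$ by multiples of $\lambda$ and $1+6t\lambda$, time translations and the scalings $(t,\lambda,w)\mapsto(t/a,a\lambda,aw)$.
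\end{proof}

\begin{note}
The equations of Theorems~\ref{ThOdd} and~\ref{ThCL} are integrable in the wider sense. Their solutions are obtained from solutions of a linear equation or of the Korteweg--de Vries equation by quadratures and a change of variables. What fails for them is the existence of an infinite hierarchy of local symmetries.
\end{note}

\section{Conclusion}

For scalar evolution equations, the validity of the principle that one higher symmetry implies infinitely many is decided by the parity of the order. In even orders, each step of the iteration of potential systems used above stays in the class of scalar equations, and one higher symmetry leads to a linear equation. In odd orders, two potentials can destroy all but finitely many local symmetries while the system remains equivalent to a scalar equation. The same mechanism separates the criteria of integrability based on local conservation laws and on local symmetries.

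We leave three questions open. The first is the conjecture of~\cite{F87} for odd orders and time-independent symmetries. Our examples do not affect it, since $\mathfrak{sl}_2$ contains no two independent commuting elements. The second is whether Theorem~\ref{ThEven} extends to non-contact symmetries of order at most~$n$. The third is whether some fixed number of higher symmetries implies infinitely many for all equations~\eqref{eq}. By Theorem~\ref{ThOdd}(ii), this number would have to be at least four.

\end{document}
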